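\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}_\mu}
\allowdisplaybreaks

\begin{document}

\title{An Instanton in the Strong Coupling Limit of the Faddeev-Hopf Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E30, 35J61, 81T99}

\begin{abstract}
The strongly coupled Faddeev-Hopf energy is conformally invariant in dimension $4$, and Speight and Svensson asked whether it has a critical point in the generator of $\pi_4(S^2)$. Such a critical point is constructed. It is a $C^1$ map $S^4\to S^2$, smooth away from two of its fibres, which minimizes the energy among the torus equivariant maps in its homotopy class. It is proved that no such minimizer is of class $C^2$. It is also shown that $S^2$ is the only target which can support a smooth stable non-vacuum solution on $S^4$.
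\end{abstract}

\maketitle

\section{Introduction}

In a conformally invariant field theory in four dimensions, the first objects one looks for are the instantons: topologically nontrivial solutions of finite action on $\R^4$, or on its compactification $S^4$. This paper concerns instantons in the strong coupling limit of Faddeev's model \cite{Fad}. The field is a map $\phi$ from a compact oriented Riemannian manifold $M$ to a connected K\"ahler manifold $(N,\omega)$, and its energy is
$$
E(\phi)=\frac12\int_M|\phi^*\omega|^2 .
$$
Maps with $E(\phi)=0$ are called vacua.

Speight and Svensson \cite{SS1} developed the variational calculus of $E$. They identified the case $M=S^4$, $N=S^2$ as the one of greatest physical interest, and in \cite{SS2} they asked whether the generator of $\pi_4(S^2)=\Z_2$ contains a critical point. As far as we know, no non-vacuum critical point on $S^4$ has been found, for any target. The example in \cite{SS1} is not differentiable along the equator, and the reduction of De Carli and Ferreira \cite{DF} has no nontrivial bounded solutions in Riemannian signature. On $S^3$, by contrast, Ward's conjecture \cite{War} that the Hopf map minimizes the full Faddeev-Hopf energy whenever it is stable has been proved, in part by Guerra, Lamy and Zemas \cite{GLZ} and in full by Wang and Zhang \cite{WZ}. Those proofs rest on the integral formula for the Hopf invariant, which has no counterpart for a torsion class.

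We answer the question of \cite{SS2} affirmatively in the space of $C^1$ maps, on which $E$ is a smooth functional. Our main result, Theorem \ref{main}, is that \emph{the generator of $\pi_4(S^2)$ contains a $C^1$ critical point of $E$ on the round $S^4$}. It is smooth away from two fibres, and minimizes $E$ among torus equivariant maps in its class. The loss of smoothness cannot be avoided: by Theorem \ref{rough}, no such minimizer is $C^2$. The closest earlier result is Speight's instanton $S^4\to S^3$ in the pure Skyrme model \cite{Sp}, which is likewise an equivariant minimizer of class $C^1$ but not $C^2$. We also prove that a smooth stable non-vacuum solution on $S^4$ can exist only if $N=S^2$. This complements Slobodeanu's theorem \cite{Sl} that there are none on $S^m$ for $m>4$. We do not decide whether our solution is stable under non-equivariant variations, or whether some other critical point on $S^4$ is smooth and non-vacuum.

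Speight's instanton comes from an ordinary differential equation. Here the symmetry leaves a partial differential equation of Grad-Shafranov type on a strip. Its nonlinearity is not given in advance, but is fixed by the condition that the fibres of $\phi$ close up. Nonlocal equations of this kind were introduced in plasma physics by Grad and his collaborators \cite{GHS}, and studied variationally by Laurence and Stredulinsky \cite{LS1,LS2}. We need much more than a weak solution, since $\phi$ is recovered by integrating along level curves. Most of our work goes into showing that these curves are nondegenerate, with control both where they shrink to a point and where they escape to infinity. We use none of the results of \cite{GHS,LS1,LS2}. Standard elliptic theory is used as in \cite{GT}.

Section \ref{sec:stab} treats stability for general targets. Section \ref{sec:equi} states the main theorems and reduces the problem to the strip. In section \ref{sec:pen} we solve a penalized problem and prove the basic a priori estimate, and in section \ref{sec:lim} we remove the penalty. Sections \ref{sec:core} and \ref{sec:sing} analyse the two exceptional fibres. The instanton is assembled in section \ref{sec:inst}.

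\section{Stability and the Choice of Target}\label{sec:stab}

In this section maps are smooth. Put $Z=\sharp\delta\phi^*\omega$. By \cite[sections 2 and 4]{SS1}, $\phi$ is critical if and only if $d\phi(Z)=0$, and its Hessian is then the symmetric form
\begin{equation}\label{hess}
H_\phi(X,Y)=\int_M\omega(X,\nabla^\phi_ZY)+\langle d\phi^*\iota_X\omega,\,d\phi^*\iota_Y\omega\rangle .
\end{equation}
Thus $\phi$ is stable if $Z=0$. For large targets the converse holds.

\begin{theorem}\label{stable}
If $\dim N\geq\dim M$, every stable critical point has $\delta\phi^*\omega=0$.
\end{theorem}

\begin{proof}
Otherwise there is an open set $O$ on which $Z\neq0$ and $d\phi$ has constant rank. Since $d\phi(Z)=0$, this rank is less than $\dim N$. After shrinking $O$, its image is a submanifold of positive codimension, along which there is a nowhere zero vector field $Y_0$ that is $\omega$-orthogonal to it. For $\xi\in C_c^\infty(O)$ let $Y=\xi\,(Y_0\circ\phi)$. Then $\phi^*\iota_Y\omega=0$ and $\nabla^\phi_ZY=(Z\xi)\,Y_0\circ\phi$, so $H_\phi(Y,Y)=0$. As $H_\phi\geq0$, it follows that $H_\phi(X,Y)=0$ for all $X$. By \eqref{hess}, $Z\xi=0$ for all $\xi$, a contradiction.
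\end{proof}

\begin{corollary}
If $\phi:S^4\to N$ is a stable critical point with $E(\phi)>0$, then $N$ is a $2$-sphere.
\end{corollary}

\begin{proof}
If $\dim N\geq4$ then $\phi^*\omega$ is harmonic, hence zero. If $N$ is a surface other than $S^2$, then $\phi$ lifts to a map $\tilde\phi$ into the universal cover, on which $\omega=d\lambda$. Then $2E(\phi)=\int\lambda(d\tilde\phi(Z))=0$.
\end{proof}

\section{Equivariant Maps}\label{sec:equi}

Write $S^4=\C^2\cup\{\infty\}$, and let $\Sigma=\{z_1z_2=0\}\cup\{\infty\}$, a union of two $2$-spheres. On the unit sphere $S^2$ use coordinates $\psi\in[0,1]$ and $\Xi\in\R/2\pi\Z$, where $\Xi$ is longitude, $\omega=2\,d\psi\wedge d\Xi$, and $\psi=0$ at the north pole. Let $R_\alpha$ be rotation through $\alpha$ about the polar axis. We call $\phi:S^4\to S^2$ \emph{equivariant} if
$$
\phi(e^{i\alpha_1}z_1,e^{i\alpha_2}z_2)=R_{\alpha_1+\alpha_2}\phi(z_1,z_2).
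$$
Such a map sends the connected set $\Sigma$ to one of the poles. Composing with the antipodal map if necessary, we assume it is the north pole.

\begin{theorem}\label{main}
There is an equivariant $C^1$ map $\phi:S^4\to S^2$ with the following properties.
\begin{enumerate}
\item It generates $\pi_4(S^2)$, and is a critical point of $E$ with respect to all $C^1$ variations.
\item Its fibre over the north pole is $\Sigma$. Off $\Sigma$ it is a submersion whose fibres are tori. Off the two polar fibres it is smooth and solves the field equation classically.
\item It minimizes $E$ among all equivariant $C^1$ maps which are not null-homotopic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rough}
No minimizer in Theorem \ref{main}(3) is of class $C^{1,\alpha}$ with $\alpha>\sqrt2-1$. In particular, no smooth equivariant map minimizes $E$ in the generator of $\pi_4(S^2)$.
\end{theorem}

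The proofs occupy the rest of the paper. Off $\Sigma$ define $t,s,\theta$ by
$$
t=2\log|z|,\qquad \sin s=\frac{|z_1|^2-|z_2|^2}{|z|^2},\qquad \rho e^{i\theta}=\frac{2z_1z_2}{|z|^2},\qquad \rho=\cos s.
$$
The point $x=(x_1,x_2)=(t,s)$ ranges over the strip $S=\R\times(-\frac\pi2,\frac\pi2)$, in which $r,\vartheta$ will denote polar coordinates. The orbit space $S^4/T^2$ is a closed disc $\bar S$ with interior $S$. On $S$ put
$$
d\mu=\frac{dt\,ds}{\rho},\quad \dv X=\rho\operatorname{div}(X/\rho),\quad L=\dv\nabla=\Delta+\tan s\,\partial_s,\quad D(\psi)=\int_S|\nabla\psi|^2d\mu,
$$
and let $\HH$ be the completion of $C_c^\infty(S)$ in the norm $D^{1/2}$. Since $L\rho^2=-2\rho^2$,
\begin{equation}\label{five}
D(\rho^2v)=\int_S(|\nabla v|^2+2v^2)\rho^3\,dt\,ds .
\end{equation}
Hence $D(\psi)\geq2\int\psi^2d\mu$. Regarding $s$ as latitude on an auxiliary $4$-sphere, whose poles have zero capacity, we see that $\psi\mapsto\psi/\rho^2$ identifies $\HH$ with the functions of $(t,s)$ in $H^1(\R\times S^4)$.

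Let $\GG$ be the set of functions $G(c)=2\int_0^cf$, where $f\in L^2(0,1)$ is non-negative and is extended by zero to $\R$. For $\psi\in\HH$ and $\eps\geq0$ define
\begin{equation}\label{Jdef}
J_\eps(\psi)=D(\psi)+\sup_{G\in\GG}\Big\{4\pi\int_0^1\sqrt G\,dc-\int_SG(\psi)\,d\mu-2\eps\int_0^1f^2dc\Big\}.
\end{equation}
The supremum does not increase when $\psi$ is increased. It follows that
\begin{equation}\label{super}
\text{every minimizer of $J_\eps$ on $\HH$ satisfies }-L\psi\geq0 .
\end{equation}

An equivariant map has the form $\phi=R_\theta u(t,s)$, where $u:\bar S\to S^2$ sends the boundary to the north pole. Write $u=(\psi,\chi)$ in the coordinates above, and $u^*\omega=2j\,d\mu$, so that $j\,d\mu=d\psi\wedge d\chi$.

\begin{lemma}\label{reduce}
Let $\phi$ be equivariant and $C^1$. Then $\psi\in\HH$ and
\begin{equation}\label{Ered}
E(\phi)=16\pi^2\int_S(|\nabla\psi|^2+j^2)\,d\mu .
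\end{equation}
If $u$ has degree $\pm1$, then $\phi$ generates $\pi_4(S^2)$. If $\phi$ is not null-homotopic, then $E(\phi)\geq16\pi^2J_0(\psi)$.
\end{lemma}

\begin{proof}
By conformal invariance we may use the metric $4|dz|^2/|z|^2$. Then $z\mapsto(t,s,\theta)$ is a Riemannian submersion onto the metric $dt^2+ds^2+\rho^2d\theta^2$, with fibres of length $4\pi$. Since $\phi^*\omega=2\,d\psi\wedge(d\theta+d\chi)$, we get \eqref{Ered}. The functions $(\psi-c)_+$, $c>0$, have compact support in $S$, so $\psi\in\HH$.

We have $\phi=\bar\phi\circ q$, where $q:S^4\to S^3$ is the quotient by the circle $\alpha_1=-\alpha_2$, a suspended Hopf map. The homotopy class of $\bar\phi$ depends only on the degree of $u$. Identify $\bar S$ with the disc $|\zeta|\leq1$, with either orientation, and $S^3$ with the set of points $(\zeta,\sqrt{1-|\zeta|^2}e^{i\theta})$. For $u(\zeta)=[\zeta:\sqrt{1-|\zeta|^2}]$, the map $\bar\phi$ is the Hopf map. The composite of the Hopf map with its suspension generates $\pi_4(S^2)$.

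If $\phi$ is not null-homotopic then $u$ is onto. By the area formula,
$$
\int(j^2+G(\psi))\,d\mu\geq2\int|j|\sqrt{G(\psi)}\,d\mu\geq4\pi\int_0^1\sqrt G\,dc\qquad(G\in\GG).\qedhere
$$
\end{proof}

\section{The Penalized Problem}\label{sec:pen}

Let $\KK$ be the set of $\psi\in\HH$ with $0\leq\psi\leq1$ which are even in $t$ and in $s$, and non-increasing in $|t|$ and $|s|$. We write $g=|\nabla\psi|$ and $\Gamma_c=\{\psi=c\}$. The symbol $\oint$ denotes integration over $\Gamma_c$ against arc length divided by $\rho$. Put
$$
V(c)=\mu\{\psi>c\},\qquad U=-V'=\oint\frac1g,\qquad \Phi=\oint g,
$$
$$
w_i=-\partial_i\psi,\qquad u_i=\frac{w_i}{x_i},\qquad \ell_i=\log u_i,\qquad \zeta_i=\frac{x_i^2}{r^2}\qquad(i=1,2),
$$
whenever these make sense. Constants $C$, and those implicit in $\lesssim$, are independent of $\eps$. We shall use the following consequence of monotonicity for $\psi\in\KK$:
\begin{equation}\label{cross}
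\text{if }\psi(r_0,r_0)\leq c,\text{ then }\{\psi>c\}\subset\{\min(|t|,|s|)\leq r_0\}.
\end{equation}

\begin{lemma}\label{exist}
For $\eps>0$, $J_\eps$ attains its minimum on $\HH$ at some $\psi_\eps\in\KK$, and $J_\eps(\psi_\eps)\leq C$. For each $c>0$ the sets $\{\psi_\eps>c\}$ lie in a fixed compact subset of $S$.
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{reduce}, applied to a smooth $u$ of degree one which is constant near the boundary. The supremum in \eqref{Jdef} depends only on $V|_{(0,1)}$, so we may truncate $\psi$ to $[0,1]$. In the coordinate $y$ with $dy=ds/\rho$, $\mu$ is Lebesgue measure on $\R^2$ and
$$
D(\psi)=\int(\psi_t^2+\cosh^2y\;\psi_y^2)\,dt\,dy.
$$
Steiner symmetrization in $t$ and then in $y$ produces an element of $\KK$ without increasing $D$. Only the weighted term under symmetrization in $y$ needs comment; compare \cite{Br}. For piecewise linear $\psi$ and fixed $t$, it equals
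$$
\int\sum_n\cosh^2y_n\,|\psi_y(y_n)|\,dc\ \geq\ \int\frac{(\sum_n\cosh y_n)^2}{\sum_n|\psi_y(y_n)|^{-1}}\,dc,
$$
where the $y_n$ are the points at level $c$. Symmetrization gives equality here, preserves the denominator, and does not increase the numerator. The general case follows by density.

On each coordinate line $\sup\psi^2$ is bounded by the integral of $\psi^2+\psi_t^2+\psi_y^2$. Hence $\{\psi>c\}\subset\{|t|+|y|\leq CD(\psi)/c^2\}$ for $\psi\in\KK$. The supremum in \eqref{Jdef} may be restricted to those $f$ which vanish near $0$. For these, $\int G(\psi)d\mu$ is continuous along weakly convergent sequences in $\KK$. So $J_\eps$ is lower semicontinuous along such sequences, and the direct method applies.
\end{proof}

\begin{lemma}\label{dual}
For $\eps>0$ and $\psi\in\HH$, the supremum in \eqref{Jdef} is attained at a unique $G=I^2$. We have $I>0$ on $(0,1]$, and
\begin{gather}
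2\eps f=Q_+,\qquad\text{where}\quad Q(c)=2\pi\int_c^1\frac{dc'}{I(c')}-V(c),\label{fQ}\\
\int G(\psi)\,d\mu\leq2\pi\int_0^1I,\qquad J_\eps(\psi)=D(\psi)+2\pi\int_0^1I+2\eps\int_0^1f^2.\label{value}
\end{gather}
\end{lemma}

\begin{proof}
The expression to be maximized is strictly concave, coercive and weakly upper semicontinuous in $f$. If $G$ vanished near $0$, adding $\lambda c^2$ would gain a multiple of $\sqrt\lambda$ at a cost $O(\lambda)$. Since $\int G(\psi)d\mu=2\int fV$, varying $f\geq0$ away from $c=0$ gives \eqref{fQ}. Scaling $G$ gives $2\pi\int I=\int G(\psi)d\mu+4\eps\int f^2$, and hence \eqref{value}.
\end{proof}

From now on $f=II'$ denotes the maximizer belonging to $\psi=\psi_\eps$, and $\eps$ is small.

\begin{proposition}\label{approx}
Let $\psi=\psi_\eps$ and $\bar c=\psi(0)$.
\begin{enumerate}
\item For each $c<1$, the set $\{\psi>c\}$ contains a fixed square about $0$ once $\eps$ is small. On each compact set, $\psi\gtrsim1$.
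\item The function $f$ is locally Lipschitz on $(0,1]$, and $-L\psi=f(\psi)$. For every $p<\infty$ we have $\psi\in W^{3,p}_\loc(S)$ and $u_i\in W^{1,p}_\loc(S)$. Moreover $u_i>0$.
\item On $(0,\bar c)$ we have $f'U\geq2\pi f'/I$ almost everywhere, and $\Phi+I\leq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use $\lambda^2G_1$ in \eqref{Jdef}, where $G_1\in\GG$ vanishes on $[0,c]$ and equals $1$ on $[\frac{1+c}2,1]$. This gives $C\geq2\pi\lambda(1-c)-\lambda^2V(c)-O(\eps)$. Fixing $\lambda$ large, we get a positive lower bound for $V(c)$. Lemma \ref{exist} and \eqref{cross} then give the square. The second claim follows from \eqref{super} and the weak Harnack inequality.

(2) Let $\xi\in C_c^\infty(S)$, and let $G_\lambda$, with $G_\lambda'=2f_\lambda$, be the maximizer for $\psi+\lambda\xi$. By minimality,
$$
0\leq D(\psi+\lambda\xi)-D(\psi)-\int\big(G_\lambda(\psi+\lambda\xi)-G_\lambda(\psi)\big)\,d\mu .
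$$
As $\lambda\to0$, the $G_\lambda$ form a maximizing sequence for $\psi$, so $G_\lambda\to G$ uniformly. The distribution function of $\psi+\lambda\xi$ lies between $V(c\pm\lambda\sup|\xi|)$. By \eqref{fQ}, the limit points of $f_\lambda(c')$ as $\lambda\to0$ and $c'\to c>0$ therefore lie in $[f(c-),f(c+)]$. Dividing by $\lambda>0$ and letting $\lambda\to0$, we obtain
$$
f(\psi-)\leq-L\psi\leq f(\psi+).
$$
Thus $\psi\in W^{2,p}_\loc$. Since $L\psi=0$ almost everywhere on each level set, we may define $f$ at its jumps so that $-L\psi=f(\psi)$.

By \eqref{fQ}, on any interval bounded away from $0$ the function $f(c)+C_\eps c$ is non-decreasing, for some $C_\eps$. Differentiating the equation in the sense of distributions, we find that locally $-Lw_i+C_\eps w_i\geq0$ in $\{x_i>0\}$. There $w_i\geq0$ and $w_i\not\equiv0$. The strong maximum principle and Hopf's lemma show that $u_i$ is locally bounded below by a positive constant. So $-\partial_r\psi$ is locally bounded below by a multiple of $r$, and $V$ is locally Lipschitz on $(0,1]$. By \eqref{fQ} so is $f$, whence $\psi\in W^{3,p}_\loc$. Finally $u_1(t,s)=\int_0^1(\partial_tw_1)(\lambda t,s)\,d\lambda$ lies in $W^{1,p}_\loc$, and similarly for $u_2$.

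(3) By \eqref{fQ}, $U=2\pi/I+2\eps f'$ on $\{f>0\}$, while $f'=0$ almost everywhere on $\{f=0\}$. This proves the first claim. Since $\Phi'=-fU$, it also shows that $\Phi+2\pi I+\eps f^2$ is constant on $(0,\bar c)$. Its integral over this interval is at most $J_\eps(\psi)$ by \eqref{value}, and $\bar c\geq\frac12$.
\end{proof}

Differentiating $-L\psi=f(\psi)$ gives $Lw_1+f'w_1=0$ and $Lw_2+(f'+\rho^{-2})w_2=0$. Equivalently, in the weak sense on $S$,
$$
\dv(x_i^2\nabla\ell_i)+x_i^2\big(|\nabla\ell_i|^2+f'(\psi)+\kappa_i\big)=0,\qquad\kappa_1=0,\quad\kappa_2=\rho^{-2}+\frac{\tan s}s>0.
$$
Let $\xi=\xi(\psi)$ be Lipschitz and vanish for small $\psi$. Test with $\xi/(r^2+\delta^2)$, let $\delta\to0$, and sum over $i$. As $\zeta_1+\zeta_2=1$, we get
\begin{multline}\label{ident}
\sum_i\int\xi\zeta_i(|\nabla\ell_i|^2+\kappa_i)\,d\mu+\int\xi f'U\,dc\\
=\sum_i\int\zeta_i\nabla\ell_i\cdot\nabla\xi\,d\mu-2\sum_i\iint\frac\xi\rho\,\zeta_i\,\partial_r\ell_i\,dr\,d\vartheta .
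\end{multline}
The point of this identity is that $f'$, over which we have no control, appears only through $f'U$. This gives the basic estimate.

\begin{proposition}\label{key}
For each compact $K\subset S$, the minimizers $\psi_\eps$ satisfy
$$
\sum_i\int_K\big(\zeta_i|\nabla\ell_i|^2+x_i^2\ell_i^2\big)\,d\mu\leq C(K).
$$
\end{proposition}

\begin{proof}
We may take $K$ to be a rectangle centred at $0$, outside whose interior $\psi\leq\frac12$. By Proposition \ref{approx}(1) we can fix a smooth function $0\leq\eta\leq1$, vanishing near $0$, such that $\eta(\psi)=1$ on $K$. Use $\xi=\eta(\psi)^2$ in \eqref{ident}, and put $e=\sum_i\int\xi\zeta_i|\nabla\ell_i|^2d\mu$.

By Proposition \ref{approx}(3), and since $f/I=I'\geq0$,
$$
\int_0^{\bar c}\xi f'U\geq2\pi\int_0^{\bar c}\frac{\xi f'}I
=\frac{2\pi f(\bar c)}{I(\bar c)}+2\pi\int_0^{\bar c}\frac{\xi f^2}{I^3}-2\pi\int_0^{\bar c}\xi'I'\geq\frac{f(\bar c)}C-C.
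$$
The first term on the right of \eqref{ident} is at most $e/4+C$, because $D(\psi)\leq C$. For the second, fix a smooth cutoff $\gamma(r)$, equal to $1$ near $0$ and supported in $K$. Then $|\xi/\rho-\gamma|\leq Cr\xi$, so replacing $\xi/\rho$ by $\gamma$ costs at most $e/4+C$. What remains is
$$
2\pi\big(\ell_1(0)+\ell_2(0)\big)+2\sum_i\iint\gamma'\zeta_i\ell_i\,dr\,d\vartheta .
$$
Since $u_1(0)+u_2(0)=f(\bar c)$, the first term is at most $4\pi\log f(\bar c)$.

To bound the second, note that $\psi\geq\frac34$ on a fixed square. So $w_i$ has integral $\gtrsim1$ over $K\cap\{x_i>0\}$, while $\int_Kw_i^2\leq C$. Hence there is a subset of $K$, of measure $\gtrsim1$, on which $x_i\gtrsim1$ and $|\ell_i|\leq C$. The weight $x_i^2$ is Lebesgue measure on $\R^3\times\R$, with $|x_i|$ as the radial variable in $\R^3$. The Poincar\'e inequality there gives
$$
\int_Kx_i^2\ell_i^2\,d\mu\leq C(1+e).
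$$
Altogether $e/2+f(\bar c)/C-4\pi\log f(\bar c)\leq C+C\sqrt e$. Therefore $e\leq C$.
\end{proof}

\section{The Limiting Solution}\label{sec:lim}

We first record some formulae for a solution of $-L\psi=f(\psi)$ in a region where $g>0$. Let $\nu=\nabla\psi/g$, let $\tau$ be the anticlockwise unit tangent to $\Gamma_c$, and let $\nu_2,\tau_2$ be their $s$-components. Define the curvature $k$ by $\partial_\tau\tau=k\nu$, and put
$$
\beta=-\nu_2\tan s,\qquad m=k+\beta,\qquad b=\partial_\tau\log g .
$$
In the frame $\nu,\tau$, the Hessian of $\psi$ has entries
\begin{equation}\label{frame}
\psi_{\nu\nu}=mg-f,\qquad\psi_{\nu\tau}=bg,\qquad\psi_{\tau\tau}=-kg .
\end{equation}
The argument $\Theta$ of $\nabla\psi$ satisfies $g^2\nabla\Theta=\psi_t\nabla\psi_s-\psi_s\nabla\psi_t$. So $\partial_\tau\Theta=k$, $|\nabla\Theta|^2=k^2+b^2$, and
\begin{equation}\label{angle}
\dv(g^2\nabla\Theta)=-\rho^{-2}\psi_t\psi_s .
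\end{equation}
This equation, familiar from the study of monotone solutions in the plane (compare \cite{Far,SZ}), does not involve $f$. For any vector field $X$ we have $\frac d{dc}\oint X\cdot\nu=\oint g^{-1}\dv X$. Taking $X=\nabla\psi/g^2$ gives
\begin{equation}\label{Uprime}
\dv\frac{\nabla\psi}{g^2}=\frac{f-2mg}{g^2},\qquad U'=fA-B,\qquad A=\oint g^{-3},\quad B=2\oint mg^{-2}.
\end{equation}

The next lemma is a weighted form of a classical convexity property of planar harmonic functions.

\begin{lemma}\label{convex}
If $f=0$ on an interval of levels whose level curves are closed and regular, then $U''>0$ there.
\end{lemma}

\begin{proof}
Differentiating $U=\oint g^{-2}\nabla\psi\cdot\nu$ twice gives $U''=\oint g^{-1}L(g^{-2})$. We have $\frac12Lg^2=|\nabla^2\psi|^2-\rho^{-2}\psi_s^2$ and $\rho^{-2}\nu_2^2=\beta^2+\nu_2^2$. So by \eqref{frame},
$$
U''=\oint g^{-3}\big(4k^2+12k\beta+8\beta^2+4b^2+2\nu_2^2\big).
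$$
Since $k\nu_2=\partial_\tau\tau_2$, integration by parts along $\Gamma_c$ gives
$$
\oint g^{-3}k\beta=\oint g^{-3}\big(\tau_2^2(1+2\tan^2s)-3b\tau_2\tan s\big).
$$
Substituting this for one of the twelve copies of $k\beta$,
$$
U''=\oint g^{-3}\Big[(4k^2+11k\beta+8\beta^2)+(4b^2-3b\tau_2\tan s+2\tau_2^2\tan^2s)+\tau_2^2+2\nu_2^2\Big].
$$
Both quadratic forms in parentheses are positive, as $121<128$ and $9<32$.
\end{proof}

\begin{lemma}\label{compact}
Consider a family of solutions $\psi\in W^{3,p}_\loc(S\setminus\{0\})$, $p>2$, of equations $-L\psi=f(\psi)$, where $f$ may depend on $\psi$. Assume that they are even and decreasing in $|t|$ and $|s|$, and that
\begin{enumerate}
\item for $c_1\leq c\leq c_2$, the curves $\Gamma_c$ lie in a fixed compact subset of $S\setminus\{0\}$, and $\Phi(c)\leq C$;
\item $\log|w_i|$ is bounded in $H^1$ on compact subsets of $\{x_i\neq0\}$.
\end{enumerate}
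Then $f$ is bounded in $L^2(c_1,c_2)$. Locally in any fixed open set on which $c_1<\psi<c_2$, the function $\psi$ is bounded in $H^2\cap C^{1,1/4}$, the function $1/g$ is bounded, and $\nu$ is bounded in $C^{1,1/4}$. The same holds for the operators $\Delta+\lambda\tan(\lambda s)\partial_s$ on $S/\lambda$, uniformly in $0<\lambda\leq1$.
\end{lemma}

\begin{proof}
By Trudinger's inequality, for every $q<\infty$ the function $|w_i|^{-q}$ is bounded in $W^{1,1}$ on compact subsets of $\{x_i\neq0\}$. A monotone arc is a $1$-Lipschitz graph over a diagonal direction. So the trace inequality gives
\begin{equation}\label{trace}
\int_{\text{arc}}|w_i|^{-q}\leq C_q
\end{equation}
for all monotone arcs in such a compact set. Each $\Gamma_c$ consists of four monotone arcs, and $g\geq|w_i|$. Hence $\oint g^{-q}\leq C_q$.

In the sector $\frac\pi6\leq\vartheta\leq\frac\pi3$, the function $|\nabla^2\psi|/g\leq\sum_i|\nabla\log w_i|$ is locally bounded in $L^2$, and hence so is $f(\psi)/g$. The part of $\Gamma_c$ in this sector has length $\gtrsim1$. Since $\Phi\leq C$, H\"older's inequality shows that the integral of $g^{-3}$ over it is $\gtrsim1$. The coarea formula now gives $\int_{c_1}^{c_2}f^2\leq C$.

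A disc $\D$ of radius $R$ meets $\Gamma_c$ in length at most $CR$, so the integral of $1/g$ over $\Gamma_c\cap\D$ is at most $CR^{1/2}$. Thus
$$
\int_\D f(\psi)^2\leq CR^{1/2},\qquad\int_\D|L\psi|\leq CR^{5/4}.
$$
These give the $H^2$ bound and, by Morrey's estimate, the $C^{1,1/4}$ bound. A function bounded in $C^{1/4}$, whose reciprocal is bounded in $L^q$ with $q>8$, is bounded away from zero. This applies to $g$. Finally $\Theta$ has locally a bounded branch, and the Schauder estimate for \eqref{angle} bounds it in $C^{1,1/4}$. Only uniform smoothness of the coefficients has been used, which proves the last claim.
\end{proof}

\begin{proposition}\label{limit}
Along a sequence $\eps\to0$, the $\psi_\eps$ converge to a continuous function $\psi\in\KK$. It is smooth on $S\setminus\{0\}$, where $0<\psi<1$ and $u_i>0$, and $\psi(0)=1$. There is a smooth, positive, bounded, non-decreasing function $I$ on $(0,1)$, with $I(0+)=0$, such that
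\begin{equation}\label{eqn}
-L\psi=f(\psi),\qquad f=II',\qquad IU=2\pi .
\end{equation}
The estimate of Proposition \ref{key} holds for $\psi$, and
\begin{equation}\label{lsc}
D(\psi)+\int I(\psi)^2d\mu\leq\inf_\HH J_0 .
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{key} gives hypothesis (2) of Lemma \ref{compact}, and hence \eqref{trace}. Applying \eqref{trace} to horizontal and vertical segments, we find that $1-\psi_\eps\gtrsim1$ on compact subsets of $S\setminus\{0\}$. By Lemma \ref{exist} and Proposition \ref{approx}, hypothesis (1) holds for every $[c_1,c_2]\subset(0,1)$.

Along a sequence, then, $\psi_\eps\to\psi$ weakly in $\HH$ and in $C^1_\loc(S\setminus\{0\})$, and the bounds of Lemma \ref{compact} pass to the limit. Off the origin $0<\psi<1$ and $g>0$, and $\psi\to1$ at the origin. Locally on $(0,1)$ we have $V_\eps\to V$ in $C^1$, $f_\eps\to f$ weakly in $L^2$, and $I_\eps\to I$ uniformly. Since $f_\eps(\psi_\eps)\nabla\psi_\eps=\frac12\nabla(I_\eps(\psi_\eps)^2)$, the equation $-L\psi=f(\psi)$ holds off the origin. By \eqref{value}, $\int I(\psi)^2d\mu<\infty$. As $\mu(S)=\infty$, this forces $I(0+)=0$.

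By \eqref{fQ}, $Q_\eps\leq2\eps f_\eps\to0$ in $L^2_\loc$. It follows that $I>0$, and that $Q_\eps$ converges locally uniformly to the $C^1$ function
$$
Q(c)=2\pi\int_c^1\frac{dc'}{I}-V(c)\leq0 .
$$
Also $fQ=0$, because $f_\eps Q_\eps=2\eps f_\eps^2\to0$ in $L^1_\loc$.

We claim that $Q\equiv0$. Let $(c_1,c_2)$ be a component of $\{Q<0\}$. There $f=0$ and $I$ is constant. If $c_1=0$, this contradicts $I>I(0+)=0$. If $c_2=1$, then $\psi$ is bounded and $L$-harmonic in a punctured neighbourhood of its strict maximum, which is impossible. Otherwise $Q$ and $Q'$ vanish at both ends. But $Q'=U-2\pi/I$ is strictly convex by Lemma \ref{convex}, so $Q'<0$ in between, a contradiction. Hence $IU=2\pi$.

Formula \eqref{Uprime} is valid at the present level of regularity. Comparing it with $U'=-2\pi f/I^3$ gives
\begin{equation}\label{fformula}
f=\frac{B}{A+2\pi/I^3}.
\end{equation}
Suppose that $\psi\in C^{n+1,1/4}$ off the origin, as we know for $n=0$. By \eqref{angle}, $\Theta\in C^{n+1,1/4}$, so $g$ and $m$ are in $C^{n,1/4}$. Then so are $A$, $B$, $I=2\pi/U$ and, by \eqref{fformula}, $f$. Hence $\psi\in C^{n+2,1/4}$. Thus $\psi$ and $I$ are smooth, and $u_i>0$ by the strong maximum principle and Hopf's lemma.

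The estimate of Proposition \ref{key} passes to the limit by lower semicontinuity. Finally $\int I(\psi)^2d\mu=2\pi\int I$, so \eqref{lsc} follows from \eqref{value}, Fatou's lemma and $J_\eps\leq J_0$.
\end{proof}

From now on $\psi$ and $I$ are as in Proposition \ref{limit}. We have $fU=2\pi I'$, so $f(\psi)$ is integrable. A point has zero capacity, so the equation may be tested against any bounded element of $\HH$. In particular,
\begin{equation}\label{mass}
\int_{\{\psi<c\}}f(\psi)\,d\mu=2\pi I(c),\qquad\Phi(c)=2\pi\big(I(1)-I(c)\big),
\end{equation}
where $I(1)=I(1-)$.

\section{The Core Torus}\label{sec:core}

The origin of $S$ corresponds to the torus $|z_1|=|z_2|=1/\sqrt2$.

\begin{proposition}\label{core}
The function $f$ is bounded near $c=1$. There are $a_1,a_2>0$ with $a_1a_2=I(1)^2$ such that, as $\lambda\to0$,
$$
\psi^\lambda(x):=\frac{\psi(\lambda x)-1}{\lambda^2}\ \longrightarrow\ -\tfrac12(a_1t^2+a_2s^2)\qquad\text{in }C^2_\loc(\R^2\setminus\{0\}).
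$$
\end{proposition}

\begin{proof}
For small $\delta>0$ put
$$
\Psi(\delta)=\frac{\Phi(1-\delta)}\delta,\qquad h(\delta)=\int_0^{2\pi}\sum_i\zeta_i\ell_i\Big|_{\Gamma_{1-\delta}}d\vartheta .
$$
Fix cutoffs $\xi$ and $\gamma$ as in the proof of Proposition \ref{key}, and let $0<\delta_0<\delta/2$. Apply \eqref{ident} with $\xi$ multiplied by $\min\{1,(1-\psi-\delta_0)_+/(\delta-\delta_0)\}$. Treat the terms as in that proof, now using $U=2\pi/I$ and \eqref{mass}. The result is
\begin{equation}\label{inner}
\frac{\Phi(1-\delta)-\Phi(1-\delta_0)}{\delta-\delta_0}+2\pi\int\frac{\tilde\xi f^2}{I^3}
=C_*+o(1)\big(1+\sqrt{\Psi(\delta)}\big)+\frac2{\delta-\delta_0}\int_{\delta_0}^\delta h .
\end{equation}
Here $\tilde\xi$ is the modified cutoff, $C_*$ is a constant, and $o(1)\to0$ as $\delta\to0$, uniformly in $\delta_0$. Indeed, the terms in which the new factor is not differentiated converge by Proposition \ref{key}. The new part of $\sum_i\int\zeta_i\nabla\ell_i\cdot\nabla\tilde\xi$ is $o(1)\sqrt{\Psi(\delta)}$, because $\int_{\{\psi>1-\delta\}}g^2d\mu\leq\delta^2\Psi(\delta)$.

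We first show that $\Psi$ is bounded. Near $c=1$, $U$ is bounded above and below. So $V(1-\delta)\gtrsim\delta$, and $\Gamma_{1-\delta}$ has length at most $\sqrt{U\Phi}\lesssim\sqrt{\delta\Psi}$. By \eqref{cross}, its distance $r_0$ from the origin satisfies $r_0\sqrt{\delta\Psi}\gtrsim\delta$. By concavity of the logarithm,
$$
\sum_i\zeta_i\ell_i\leq\log\sum_i\zeta_iu_i=\log\frac{|\psi_r|}r .
$$
Also $\int r|\psi_r|\,d\vartheta\leq\Phi$ on each level curve. Jensen's inequality now gives
$$
h(\delta)\leq2\pi\log\frac{\Phi(1-\delta)}{r_0^2}\leq4\pi\log\Psi(\delta)+C .
$$
As $\Phi$ is monotone, $\Psi(\delta')\leq\Psi(\delta)\delta/\delta'$ for $\delta'<\delta$. Letting $\delta_0\to0$ in \eqref{inner}, we obtain $\Psi\leq C+C\sqrt\Psi+8\pi\log\Psi$. So $\Psi\leq C$, and $r$ is comparable to $\sqrt\delta$ on $\Gamma_{1-\delta}$.

The functions $-\psi^\lambda$ are therefore comparable to $r^2$, and have locally bounded flux and Dirichlet integral. By Proposition \ref{key} and scale invariance, $\nabla(\ell_i(\lambda x))\to0$ in $L^2_\loc(\{x_i\neq0\})$. As in the proof of that proposition, $\ell_i(\lambda x)$ is bounded on a subset of measure $\gtrsim1$ of a fixed compact set in $\{x_i>0\}$. So Lemma \ref{compact} applies to the $\psi^\lambda$. After rescaling, \eqref{fformula} reads
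$$
f(1+\lambda^2c)=\frac{B^\lambda(c)}{A^\lambda(c)+2\pi\lambda^2I(1+\lambda^2c)^{-3}},
$$
where $A^\lambda,B^\lambda$ belong to $\psi^\lambda$. The right hand side is bounded in $C^{1/4}$, locally in $c<0$. Hence $f$ is bounded near $1$, and $\psi^\lambda$ is bounded in $C^{2,1/4}_\loc(\R^2\setminus\{0\})$.

Every subsequential limit has constant $u_i$, so equals $-\frac12(a_1t^2+a_2s^2)$ with $a_i>0$. Its function $U$ is $2\pi/\sqrt{a_1a_2}$, so $a_1a_2=I(1)^2$. Consequently $h(\delta)\to2\pi\log I(1)$, and \eqref{inner} shows that $\Psi(\delta)$ converges as $\delta\to0$. Along the subsequence, $\Psi(\lambda^2)$ tends to $2\pi(a_1+a_2)/I(1)$. So both $a_1a_2$ and $a_1+a_2$ are independent of the subsequence. The set of limits is connected and has at most two points, so it has exactly one.
\end{proof}

\section{The Singular Fibre}\label{sec:sing}

We turn to small values of $\psi$, which correspond to a neighbourhood of $\Sigma$.

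\begin{proposition}\label{far}
As $c\to0$ we have $I(c)=o(c)$ and $I'(c)\lesssim I(c)/c$. Where $\psi$ is small,
$$
\psi/\rho\lesssim g\lesssim\psi/\rho,\qquad|m|\lesssim1/\rho .
$$
\end{proposition}

\begin{proof}
Let $c=\psi(x)$ be small, so that $|x|>1$. Let $\D_x$ be the disc about $x$ of radius $\rho(x)/4$. On $3\D_x$ the function $\rho$ is comparable to a constant. Integrals over discs will be with respect to Lebesgue measure.

\emph{Step 1: local energy bounds.} As $\psi$ is positive and superharmonic, Caccioppoli's inequality gives $\int_{3\D_x}|\nabla\log\psi|^2\leq C$. So $\log\psi$ has bounded oscillation on some concentric circle between $2\D_x$ and $3\D_x$. Since $g>0$, the same bound holds inside that circle. Thus $\psi$ is comparable to $c$ on $2\D_x$, and $\int_{2\D_x}g^2\lesssim c^2$.

The disc $2\D_x$ misses one of the four half-axes, so $\Theta$ has a bounded branch on it. Testing \eqref{angle} with $\Theta$ times the square of a cutoff, and using $|\beta|\leq1/\rho$, we get
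\begin{equation}\label{SZ}
\int_{\D_x}g^2(m^2+b^2)\lesssim c^2/\rho^2 .
\end{equation}

\emph{Step 2: $I=o(c)$.} Choose points $x^n\in\Gamma_c$ such that the discs $\frac12\D_{x^n}$ cover $\Gamma_c$ and the $\D_{x^n}$ have bounded overlap. Put $\Lambda(c)=\sum_n\rho(x^n)$. Then $\Lambda\to\infty$ as $c\to0$, since the diameter of $\Gamma_c$ does. Let $\xi\geq0$ be a cutoff in $2\D_{x^n}$, equal to $1$ on $\D_{x^n}$. As $f\geq0$,
$$
\oint\xi g=\int_{\{\psi<c\}}\dv(\xi\nabla\psi)\,d\mu\leq\int g|\nabla\xi|\,d\mu\lesssim c/\rho .
$$
The curve $\Gamma_c\cap\D_{x^n}$ has length $\gtrsim\rho$. By Cauchy-Schwarz, it contributes $\gtrsim\rho/c$ to $U$. Hence
\begin{equation}\label{Ulow}
U\gtrsim\Lambda/c,\qquad I\lesssim c/\Lambda=o(c).
\end{equation}

\emph{Step 3: a minimum principle.} We use the $P$-function $P=g^2+I(\psi)^2$; compare \cite{Spe}. Put $W=\nabla P/g^2$. By \eqref{frame}, $W=2(m\nu+b\tau)$, and
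$$
\tfrac12LP=|\nabla^2\psi|^2-\rho^{-2}\psi_s^2-f^2=g^2(2m^2+2b^2-2m\beta-\nu_2^2)-2mgf .
$$
Using $\nabla g^2=\nabla P-2f\nabla\psi$, we obtain
\begin{equation}\label{Peq}
\dv W=-2\beta\,W\cdot\nu-2\nu_2^2 .
\end{equation}
So $P$ is a supersolution of a linear elliptic equation with no zeroth order term, and its minimum over any disc in $S\setminus\{0\}$ is attained on the boundary. Moreover $|\nabla\sqrt P|^2\leq g^2(m^2+b^2)$.

\emph{Step 4: $g\gtrsim\psi/\rho$.} Suppose instead that there are points $(t_n,s_n)$, with $t_n,s_n\geq0$, at which $c_n=\psi\to0$ and $\rho g/\psi\to0$. Write $\rho_n=\cos s_n$. Passing to a subsequence, we are in one of two cases.

If $\rho_n\gtrsim1$, then $t_n\to\infty$, and we put $\psi_n(t,s)=\psi(t_n+t,s)/c_n$ on $S$. If $\rho_n\to0$, we put $\psi_n(t,\sigma)=\psi(t_n+\rho_nt,\frac\pi2-\rho_n\sigma)/c_n$, on domains exhausting the half-plane $\sigma>0$. By Step 1, a subsequence converges weakly in $H^1_\loc$ to a positive function $\psi_\infty$. The marked points converge to an interior point $x_\infty$. By \eqref{mass} and \eqref{Ulow}, the source terms tend to zero in $L^1_\loc$. So $L_\infty\psi_\infty=0$, where $L_\infty=L$ in the first case and $L_\infty=\partial_t^2+\partial_\sigma^2-\sigma^{-1}\partial_\sigma$ in the second.

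The limit is not constant. To see this, let $\gamma\geq0$ be a cutoff on $\R$, equal to $1$ near $0$. In the two cases respectively, take
$$
\eta_n=\rho^2\gamma(t-t_n),\qquad\eta_n=\rho^2\gamma\Big(\frac{t-t_n}{\rho_n}\Big)\gamma\Big(\frac\rho{\rho_n}\Big)\mathbf 1_{\{s>0\}}.
$$
Then $\eta_n\in\HH$ and $|L\eta_n|\lesssim\rho^2/\rho_n^2$. By monotonicity and Step 1, $\psi\lesssim c_n$ on the support of $\eta_n$. Hence, by \eqref{mass},
$$
\int\psi\,L\eta_n\,d\mu=-\int f(\psi)\eta_n\,d\mu=o(c_n\rho_n^2).
$$
If $\psi_\infty$ were a positive constant, dominated convergence would show that the left hand side, divided by $c_n\rho_n$, has a negative limit. Indeed, in the first case $\int L(\rho^2\gamma(t))\,d\mu=-2\int\rho^2\gamma\,d\mu$, and in the second $\iint L_\infty(\sigma^2\gamma(t)\gamma(\sigma))\,\sigma^{-1}dt\,d\sigma=-2\int\gamma$.

Next, $\nabla\psi_\infty$ has no zeros. In the first case $\partial_t\psi_\infty\leq0$, and by the strong maximum principle it is either negative or identically zero. In the latter event $\psi_\infty$ is an even combination of $1$ and $\sin s$, hence constant. In the second case $\partial_\sigma\psi_\infty\geq0$ is either positive or identically zero. In the latter event $\psi_\infty$ is a positive affine function of $t$, hence constant.

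Let $p_n$ be $\sqrt P$, rescaled in the same way as $g$. By \eqref{SZ} and Step 3, a subsequence converges weakly in $H^1$ near $x_\infty$. The limit is at least $|\nabla\psi_\infty|$, because $p_n\geq|\nabla\psi_n|$. On almost every small circle about $x_\infty$, a further subsequence converges uniformly. By the minimum principle, $p_n$ is then bounded below at the marked points. But it tends to zero there, by assumption and \eqref{Ulow}. This contradiction proves the lower bound.

\emph{Step 5: conclusion.} On each disc $\D_{x^n}$ of Step 2, put $F=(P-I(c)^2)^{-1}$. By Steps 2 and 4, $0<F\lesssim\rho^2/c^2$. Also $\nabla F=-F^2g^2W$, and $F=g^{-2}$ on $\Gamma_c$. Thus $B=\oint FW\cdot\nu$. By \eqref{SZ} and Step 4,
$$
\int_{\D_{x^n}}g^2|W|^2\lesssim c^2/\rho^2,\qquad\int_{\D_{x^n}}|W|\lesssim\rho .
$$
Take a partition of unity $\xi_n$ along $\Gamma_c$, subordinate to these discs, with $|\nabla\xi_n|\lesssim1/\rho$. The divergence theorem and \eqref{Peq} give
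$$
\Big|\oint\xi_nFW\cdot\nu\Big|\lesssim\frac1\rho\int_{\D_{x^n}}\Big(\frac{F|W|}\rho+F^2g^2|W|^2+F\Big)\lesssim\frac\rho{c^2}.
$$
So $B\lesssim\Lambda/c^2\lesssim U/c$. By \eqref{Uprime}, $I'/I=-U'/U\leq B/U\lesssim1/c$. In particular $f(c)=o(c)$.

Interior estimates on $2\D_x$, rescaled to unit size, now bound $\psi/c$ in $C^{1,1/2}$. This gives $g\lesssim\psi/\rho$. The Schauder estimate for \eqref{angle} then gives $|\nabla\Theta|\lesssim1/\rho$, and so $|m|\lesssim1/\rho$.
\end{proof}

\begin{corollary}\label{decay}
The function $v=\psi/\rho^2$ is positive and $C^1$ on the closed strip, with $v_s=0$ on its boundary. Moreover $|\nabla v|\lesssim v\lesssim e^{-7|t|/5}$.
\end{corollary}

\begin{proof}
By \eqref{five}, $v$ is an $H^1$ solution of $-\Delta v+2v=qv$ on $\R\times S^4$, where $q=f(\psi)/\psi$. By Propositions \ref{core} and \ref{far}, $q$ is bounded and tends to zero as $|t|\to\infty$. Elliptic regularity and Harnack's inequality show that $v$ is positive and $C^1$, that $|\nabla v|\lesssim v$, and that $v\to0$ at infinity. Since $(7/5)^2<2$, the function $e^{-7|t|/5}$ is a supersolution for large $|t|$.
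\end{proof}

\section{The Instanton}\label{sec:inst}

The vector field $X=\rho(-\psi_s\partial_t+\psi_t\partial_s)$ is tangent to $\Gamma_c$, and its flow there has period $U(c)=2\pi/I(c)$. Hence there is a smooth map $\chi:S\setminus\{0\}\to\R/2\pi\Z$ with
$$
X\chi=I(\psi),\qquad\chi=0\ \text{ on }\{t=0,\ s>0\}.
$$
It satisfies $d\psi\wedge d\chi=I(\psi)\,d\mu$ and, by symmetry, $\chi(t,-s)=\pi-\chi(t,s)$. Define $\phi:S^4\to S^2$ by
$$
\phi=(\psi,\ \theta+\chi),
$$
sending $\Sigma$ to the north pole and the core torus to the south pole. This map is continuous and equivariant, and it is smooth off those two sets.

\begin{proposition}\label{C1}
The map $\phi$ is $C^1$, and is a submersion off $\Sigma$.
\end{proposition}

\begin{proof}
Near the south pole of $S^2$, use the smooth coordinate $\sqrt{1-\psi}\,e^{i\Xi}$. In it $\phi=e^{i\theta}Y(x)$, where $Y=\sqrt{1-\psi}\,e^{i\chi}$. By Proposition \ref{core}, the rescalings of $X$ converge in $C^1_\loc(\R^2\setminus\{0\})$, hence so do their flows, and $I(1+\lambda^2c)\to I(1)$ in $C^1_\loc$. Therefore
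$$
\lambda^{-1}Y(\lambda x)\longrightarrow\tfrac1{\sqrt2}\big(\sqrt{a_2}\,s+i\sqrt{a_1}\,t\big)\qquad\text{in }C^1_\loc(\R^2\setminus\{0\}).
$$
So $Y$ is $C^1$ at the origin, with invertible derivative. Elsewhere in $S$ we have $d\psi\wedge d\chi\neq0$. This proves both claims off $\Sigma$.

Now let $c=\psi$ be small, and take $\chi\in[-\pi,\pi]$. Put $T=\nabla\psi/g^2$. Since $T\psi=1$ and $\iota_Xd\mu=-d\psi$, we have $[X,T]=(\dv T)X$. Thus
$$
X(T\chi)=I'+I\dv T .
$$
By \eqref{Uprime} and Proposition \ref{far}, the right hand side is $O(I/c)$. On the half-axis $\{t=0,\ s>0\}$ we have $T\chi=0$, and the flow time from there is $|\chi|/I$. So $|T\chi|\lesssim|\chi|/c$. Also $|\partial_\tau\chi|=I/(\rho g)\lesssim I/c$. Together these give
$$
\rho|\nabla\chi|\lesssim|\chi|+I/c,\qquad\text{and}\qquad|\chi|\lesssim(1+|t|)\,I/c\quad\text{for }s\geq0 .
$$
Hence $\rho|\nabla\chi|$ is bounded. Since $I=o(c)$, both $\chi$ and $\rho|\nabla\chi|$ tend to zero as $s\to\frac\pi2$, locally uniformly in $t$. By symmetry, $\chi\to\pi$ and $\rho|\nabla\chi|\to0$ as $s\to-\frac\pi2$.

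Near the north pole, use the smooth coordinate $\sqrt\psi\,e^{i\Xi}$. In it
$$
\phi=\sqrt v\;\frac{2z_1z_2}{|z|^2}\;e^{i\chi}.
$$
The middle factor is smooth on $\C^2\setminus\{0\}$ and has modulus $\rho$. By Corollary \ref{decay} and the limits just found, $\phi$ is $C^1$ across $\Sigma\setminus\{0,\infty\}$. In the cylindrical metric, $|\phi|+|d\phi|\lesssim e^{-7|t|/10}$. In the Euclidean metric near $z=0$ this says that $|\phi|\lesssim|z|^{7/5}$ and $|d\phi|\lesssim|z|^{2/5}$. So $\phi$ is $C^1$ at $0$, and likewise at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $u=(\psi,\chi)$ is a homeomorphism from $S$ onto the complement of the north pole. So the fibres of $\phi$ off $\Sigma$ are tori, and $\phi$ generates $\pi_4(S^2)$ by Lemma \ref{reduce}.

Consider an equivariant variation $(\dot\psi,\dot\chi)$ with compact support in $S\setminus\{0\}$. As $j=I(\psi)$, the first variation of \eqref{Ered} is $32\pi^2$ times
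$$
\int\nabla\psi\cdot\nabla\dot\psi\,d\mu+\int I(\psi)\,(d\dot\psi\wedge d\chi+d\psi\wedge d\dot\chi)=-\int\dot\psi\,(L\psi+II')\,d\mu=0 .
$$
The section $d\phi(Z)$ is itself equivariant, so it vanishes off the polar fibres. This is the principle of symmetric criticality \cite{Pal}, and it completes the proof of (2).

Let $Y$ be any $C^1$ section of $\phi^{-1}TS^2$. The polar fibres consist of three surfaces, so their $\delta$-neighbourhood has volume $O(\delta^2)$. Take a cutoff $\xi_\delta$ supported in it, equal to $1$ near the surfaces, with $|\nabla\xi_\delta|\lesssim1/\delta$. The first variation along $(1-\xi_\delta)Y$ vanishes. Since $\phi$ is $C^1$, the first variation along $\xi_\delta Y$ is at most
$$
C\int\big(|\xi_\delta Y|+|\nabla(\xi_\delta Y)|\big)=O(\delta).
$$
This proves (1). Finally, \eqref{Ered} and \eqref{lsc} give $E(\phi)\leq16\pi^2\inf J_0$, so (3) follows from Lemma \ref{reduce}.
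\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Let $\phi'$ be any minimizer, with first coordinate $\psi'\not\equiv0$. Then
$$
16\pi^2J_0(\psi')\leq E(\phi')=E(\phi)\leq16\pi^2\inf J_0 .
$$
So $\psi'$ minimizes $J_0$, and $-L\psi'\geq0$ by \eqref{super}. Hence $v'=\psi'/\rho^2$ is a nonzero, non-negative $H^1$ supersolution of $-\Delta+2$ on $\R\times S^4$. The weak Harnack inequality bounds it below on $\{t=0\}$, and the maximum principle then gives $v'\gtrsim e^{-\sqrt2|t|}$. On the cone $|z_1|=|z_2|$ near $0$, the distance from $\phi'(z)$ to the north pole is therefore $\gtrsim|z|^{\sqrt2}$. But $\phi'$ is constant on both coordinate planes, so $d\phi'=0$ at $z=0$. Hence $\phi'$ is not $C^{1,\alpha}$ for any $\alpha>\sqrt2-1$.
\end{proof}

\begin{remark}
The pure Skyrme instanton of \cite{Sp} also approaches its value at the origin like $|z|^{\sqrt2}$. As in that model, it remains open whether the equivariant minimizer has least energy in its whole homotopy class.
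\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} F.~Brock, \emph{Weighted Dirichlet-type inequalities for Steiner symmetrization}, Calc. Var. Partial Differential Equations \textbf{8} (1999), 15--25.

\bibitem{DF} E.~De Carli and L.A.~Ferreira, \emph{A model for Hopfions on the space-time $S^3\times\R$}, J. Math. Phys. \textbf{46} (2005), 012703.

\bibitem{Fad} L.D.~Faddeev, \emph{Quantization of solitons}, Princeton preprint IAS-75-QS70 (1975).

\bibitem{Far} A.~Farina, \emph{Some remarks on a conjecture of De Giorgi}, Calc. Var. Partial Differential Equations \textbf{8} (1999), 233--245.

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GHS} H.~Grad, P.N.~Hu and D.C.~Stevens, \emph{Adiabatic evolution of plasma equilibrium}, Proc. Nat. Acad. Sci. USA \textbf{72} (1975), 3789--3793.

\bibitem{GLZ} A.~Guerra, X.~Lamy and K.~Zemas, \emph{Global minimality of the Hopf map in the Faddeev-Skyrme model with large coupling constant}, Comm. Math. Phys. \textbf{407} (2026), 171.

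\bibitem{LS1} P.~Laurence and E.W.~Stredulinsky, \emph{A new approach to queer differential equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 333--355.

\bibitem{LS2} P.~Laurence and E.W.~Stredulinsky, \emph{A bootstrap argument for Grad generalized differential equations}, Indiana Univ. Math. J. \textbf{38} (1989).

\bibitem{Pal} R.S.~Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. \textbf{69} (1979), 19--30.

\bibitem{Sl} R.~Slobodeanu, \emph{On a stability property of Skyrme-related energy functionals}, arXiv:1406.6240.

\bibitem{Sp} J.M.~Speight, \emph{A pure Skyrme instanton}, arXiv:hep-th/0703198.

\bibitem{SS1} J.M.~Speight and M.~Svensson, \emph{On the strong coupling limit of the Faddeev-Hopf model}, Comm. Math. Phys. \textbf{272} (2007), 751--773.

\bibitem{SS2} J.M.~Speight and M.~Svensson, \emph{Some global minimizers of a symplectic Dirichlet energy}, Q. J. Math. \textbf{62} (2011), 737--745.

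\bibitem{Spe} R.~Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\bibitem{SZ} P.~Sternberg and K.~Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998), 375--400.

\bibitem{WZ} G.~Wang and M.~Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\bibitem{War} R.S.~Ward, \emph{Hopf solitons on $S^3$ and $\R^3$}, Nonlinearity \textbf{12} (1999), 241--246.

\end{thebibliography}

\end{document}
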